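# A short proof of the integrability criterion for cylindrical Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodó and Riedle characterised the predictable Hilbert–Schmidt operator-valued processes that are integrable with respect to an arbitrary cylindrical Lévy process. We give a short proof of their theorem using characteristic functions. Their modular is equivalent to a Gaussian average of the Lévy symbol, and one telescoping identity then bounds the stochastic integral from above and below. The proof needs no decoupling, no stochastic calculus and no preliminary theory of deterministic integrands.

## 1. Setting and statement

Let $G$ and $H\neq\{0\}$ be real separable Hilbert spaces with norms $|\cdot|$. Let $\mathcal L_2$ be the space of Hilbert–Schmidt operators from $G$ to $H$. A *contraction* is a linear operator on $H$ of norm at most $1$. Fix $T>0$ and a complete probability space $(\Omega,\mathcal F,P)$ with a filtration $(\mathcal F_t)$.

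Let $L$ be a cylindrical Lévy process in $G$. Thus each $L(t):G\to L^0(\Omega)$, $t\ge0$, is linear and continuous, and $(L(t)g_1,\dots,L(t)g_n)_{t\ge0}$ is an $(\mathcal F_t)$-Lévy process for all $g_1,\dots,g_n\in G$. Its symbol $S:G\to\mathbb C$ is determined by

$$E\big[e^{i(L(t)-L(s))g}\,\big|\,\mathcal F_s\big]=e^{(t-s)S(g)},\qquad s\le t. \tag{1}$$

In particular, $\operatorname{Re}S\le0$ and $S(-g)=\overline{S(g)}$.

### The modular space

Two classical facts enter the definitions. First, by Sazonov's theorem [13, Ch. VI], for $F\in\mathcal L_2$ there are $H$-valued random variables $FL(t)$ with $\langle FL(t),u\rangle=L(t)(F^*u)$ a.s. for each $u\in H$.

Second, put $\theta(h)=h/\max(1,|h|)$. The Lévy–Khintchine formula [10, Ch. VI] for the infinitely divisible law of $FL(1)$ gives a unique triplet $(b_F,Q_F,\lambda_F)$ with

$$S(F^*u)=i\langle b_F,u\rangle-\tfrac12\langle Q_Fu,u\rangle+\int_H\big(e^{i\langle h,u\rangle}-1-i\langle\theta(h),u\rangle\big)\,\lambda_F(dh). \tag{2}$$

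Here $b_F\in H$, the operator $Q_F$ is nonnegative, symmetric and of trace class, and $\lambda_F$ is a measure on $H\setminus\{0\}$ that integrates $|h|^2\wedge1$. Following [1], define

$$k(F)=\operatorname{tr}Q_F+\int_H(|h|^2\wedge1)\,\lambda_F(dh),\qquad l(F)=\sup_{O\text{ contraction}}|b_{OF}|,$$

and, for measurable $\psi:[0,T]\to\mathcal L_2$,

$$m_L(\psi)=\int_0^T\big(k(\psi_t)+l(\psi_t)+\|\psi_t\|_{\rm HS}^2\wedge1\big)\,dt .$$

The modular space $\mathcal M$ consists of the a.e. equivalence classes of $\psi$ with $m_L(\psi)<\infty$. It carries the metrisable topology in which $\psi^n\to\psi$ means $m_L(\psi^n-\psi)\to0$. We verify below that $k$ and $l$ are measurable, and we exhibit a metric. The space $L^0(\Omega;\mathcal M)$ consists of the Borel random elements of $\mathcal M$.

### Integrable processes

A *step process* has the form $\Psi=\sum_{j<J}F_j1_{(t_j,t_{j+1}]}$, where $0=t_0<\dots<t_J=T$ and each $F_j$ is $\mathcal F_{t_j}$-measurable with finitely many values in $\mathcal L_2$. Values at time $0$ play no role. Its integral is

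$$I(\Psi)=\sum_{j<J}F_j\big(L(t_{j+1})-L(t_j)\big),$$

where the $j$th term equals $FL(t_{j+1})-FL(t_j)$ on $\{F_j=F\}$. A *multiplier* is a process of the same form whose values are contractions. Put

$$N(\Psi)=\sup_{\Gamma\text{ multiplier}}E\big[|I(\Gamma\Psi)|\wedge1\big].$$

As in [1, Definition 5.2], a predictable $\mathcal L_2$-valued process $\Psi$ is *$L$-integrable* if there are step processes $\Psi^n$ such that

$$\Psi^n\to\Psi\quad P\otimes dt\text{-a.e.},\qquad \lim_{m,n\to\infty}N(\Psi^m-\Psi^n)=0 .$$

We call $(\Psi^n)$ a *defining sequence*. The integral $I(\Psi)$ is the limit in probability of $I(\Psi^n)$.

### The theorem

Fix an orthonormal basis $(v_j)$ of $H$ and independent standard normal variables $\xi_j$ on an auxiliary probability space. Write $E_\xi$ and $\|\cdot\|_r$ for the expectation and the $L^r$ norm on that space. For $F\in\mathcal L_2$, the series

$$F^*\xi:=\sum_j\xi_jF^*v_j$$

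is a centred Gaussian vector in $G$ with covariance $F^*F$, and $E_\xi|F^*\xi|^4\le3\|F\|_{\rm HS}^4$. If $\dim H<\infty$, then $\xi=\sum_j\xi_jv_j$ is itself a standard Gaussian vector in $H$. Define

$$q(F)=\|S(F^*\xi)\|_2,\qquad R(\Psi)=E\Big[1\wedge\int_0^Tq(\Psi_t)\,dt\Big].$$

**Theorem.** *For a predictable $\mathcal L_2$-valued process $\Psi$, the following are equivalent:*

- (i) *$\Psi$ is $L$-integrable;*
- (ii) *$\Psi\in L^0(\Omega;\mathcal M)$;*
- (iii) *$\int_0^Tq(\Psi_t)\,dt<\infty$ almost surely.*

*Moreover,*

$$\tfrac13\,q\le k+l\le10\,q, \tag{3}$$

*and every $L$-integrable $\Psi$ satisfies*

$$\tfrac1{60}\,R(\Psi)\le N(\Psi)\le11\sqrt{R(\Psi)}. \tag{4}$$

## 2. Previous work and what is new

For scalar integrators, criteria of this kind are due to Rajput and Rosiński [11] for deterministic integrands, and to Kwapień and Woyczyński [8] and Chong and Klüppelberg [5] for predictable ones. For cylindrical Lévy processes, Jakubowski and Riedle [7] integrated adapted càglàd processes. Bodó and Riedle characterised the integrable processes first in the canonical stable case [2] and then in general. The equivalence (i)⇔(ii) is their main result [1, Theorem 7.1].

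To our knowledge, theirs is the only previous proof of the general theorem. The recent paper [3] relies on it, and [12] adapts the method to Lévy bases. That proof has three stages.

1. It develops the modular space, using weak convergence theory for infinitely divisible laws on $H$, limit formulas for characteristics and two metrisation theorems.
2. It treats deterministic integrands, using an inequality for independent sums and a measurable selection theorem.
3. It passes to predictable integrands by constructing decoupled tangent sequences and applying the decoupling and recoupling inequalities of [8].

**What is new** is a proof of the same theorem, under the same hypotheses, that uses none of these tools. Three short lemmas (Section 3) replace the first stage. One identity, stopped in two ways (Section 4), replaces the second and third. Criterion (iii) and the estimates (3) and (4), whose constants do not depend on $L$, $G$, $H$ or $T$, also appear to be new.

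Besides the two facts needed for the definitions, the proof quotes one textbook result. It is used only to check that $k$ and $l$ are measurable.

> **Fact** [6, Theorem VII.2.9]. For infinitely divisible laws on $\mathbb R^n$ with triplet $(b,Q,\lambda)$ relative to $\theta$, both $b$ and $\operatorname{tr}Q+\int(|h|^2\wedge1)\,\lambda(dh)$ are continuous under weak convergence.

Several ideas are borrowed, although we prove what we use. Gaussian averaging of characteristic functions comes from the classical proof of Sazonov's theorem. Subadditivity of $|S|^{1/2}$ is a standard property of negative definite functions [4]. The stopping arguments follow the proof of Lenglart's inequality [9]. The rotation of all drifts into one direction appears in [1], which follows an argument of Nowak. The routine approximation by step processes in Section 5 is also as in [1].

## 3. The function $q$

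**Lemma 1.** *For every $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that*

$$|S(g)|^{1/2}\le\varepsilon+C_\varepsilon|g|,\qquad g\in G. \tag{5}$$

*The function $\sqrt q$ is even, subadditive, continuous and bounded on bounded sets, and $q(0)=0$.*

*Proof.* Let $Z=e^{iL(t)g}$ and $Z'=e^{iL(t)g'}$, and put $a=|EZ-1|$ and $a'=|EZ'-1|$. Then $E|Z-1|^2=2\operatorname{Re}(1-EZ)\le2a$, and likewise for $Z'$. The identity

$$ZZ'-1=(Z-1)+(Z'-1)+(Z-1)(Z'-1)$$

and Cauchy–Schwarz give $|E[ZZ']-1|\le(\sqrt a+\sqrt{a'})^2$. Dividing by $t$ and letting $t\downarrow0$ shows that $|S|^{1/2}$ is subadditive.

If $g_n\to0$, then $e^{tS(g_n)}\to1$ for every $t$, by continuity of $L(t)$. Hence

$$\frac1{1-S(g_n)}=\int_0^\infty e^{-t}e^{tS(g_n)}\,dt\to1,$$

so $S(g_n)\to0$. Choose $\delta>0$ such that $|S(g)|^{1/2}\le\varepsilon$ for $|g|\le\delta$. Splitting any nonzero $g$ into $\lceil|g|/\delta\rceil$ equal parts gives (5).

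An even subadditive function $f$ satisfies $|f(x)-f(y)|\le f(x-y)$. It is therefore continuous if it tends to $0$ at $0$. This applies to $|S|^{1/2}$. It also applies to $\sqrt{q(F)}=\big\||S(F^*\xi)|^{1/2}\big\|_4$, which is even, subadditive by Minkowski's inequality, and at most $\varepsilon+2C_\varepsilon\|F\|_{\rm HS}$ by (5). ∎

Put

$$p(F)=k(F)+|b_F|.$$

Let $\Pi_n$ be the orthogonal projection onto $H_n=\operatorname{span}\{v_j:j\le n\}$. Then $\Pi_nF\to F$ in $\mathcal L_2$, so $q(\Pi_nF)\to q(F)$. The quantities $b,k,p,q$ associated with $\Pi_nF$ are the same whether its target space is taken to be $H_n$ or $H$.

**Lemma 2.** *Let $F\in\mathcal L_2$.*

- (a) *$p(F)\le k(F)+l(F)\le2p(F)$, and $p(OF)\le2p(F)$ for every contraction $O$.*
- (b) *$b_{UF}=Ub_F$ for every orthogonal operator $U$.*
- (c) *$p(\Pi_nF)\to p(F)$. The functions $k$ and $l$ are Borel measurable.*

*Proof.* Let $O$ be a contraction. Replacing $u$ by $O^*u$ in (2) and using uniqueness of the triplet gives

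$$\begin{aligned}k(OF)&=\|OQ_F^{1/2}\|_{\rm HS}^2+\int(|Oh|^2\wedge1)\,\lambda_F(dh),\\ b_{OF}&=Ob_F+\int\big(\theta(Oh)-O\theta(h)\big)\,\lambda_F(dh).\end{aligned} \tag{6}$$

The last integrand vanishes for $|h|\le1$. Its norm is always at most $1$, because both terms are nonnegative multiples of $Oh$ lying in the closed unit ball. Thus $k(OF)\le k(F)$ and $|b_{OF}|\le p(F)$, which gives (a). For orthogonal $O$ the integrand vanishes identically, which gives (b).

By (6) and dominated convergence, $k(OF)$ and $b_{OF}$ are continuous in $O$ for the strong operator topology on contractions, which is separable and metrisable. In particular, $k(\Pi_nF)\to k(F)$ and $b_{\Pi_nF}\to b_F$. By the Fact, $k(\Pi_nF)$ and $b_{\Pi_nF}$ are continuous in $F$, so $k$ and $b$ are Borel. The supremum defining $l$ can be taken over a fixed countable dense set of contractions, so $l$ is Borel too. ∎

The next lemma rests on a simple observation. The mean of $-S(F^*\xi)$ is comparable to $k(F)$, and its correlation with $\xi$ recovers $b_F$ up to an error of order $k(F)$. A single affine weight therefore detects both.

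**Lemma 3.** *We have $q\le3p$ and $p\le5q$. Moreover, suppose that $\dim H<\infty$, let $v\in H$ be a unit vector, and put $w=-4-i\langle v,\xi\rangle$. Then*

$$\operatorname{Re}E_\xi\big[w\,S(F^*\xi)\big]\ge p(F)\qquad\text{whenever } b_F=|b_F|\,v. \tag{7}$$

*Proof.* Since $p(\Pi_nF)\to p(F)$ and $q(\Pi_nF)\to q(F)$, we may assume throughout that $\dim H<\infty$.

Put $u=\xi$ in (2). The first term has $L^2$ norm $|b_F|$. The second has $L^2$ norm at most $\frac{\sqrt3}2\operatorname{tr}Q_F$, as one sees by diagonalising $Q_F$. The integrand has $L^2$ norm at most $\frac{\sqrt3}2|h|^2$ if $|h|\le1$, and at most $3$ otherwise. Minkowski's inequality gives $q\le3p$. The same bounds justify Fubini's theorem below.

Let $\rho(h)=E_\xi e^{i\langle h,\xi\rangle}=e^{-|h|^2/2}$, and note that $|h|\rho(h)\le|h|\wedge1$. Differentiating $\rho$ in the direction $v$ gives $E_\xi[\langle v,\xi\rangle e^{i\langle h,\xi\rangle}]=i\rho(h)\langle h,v\rangle$. Hence

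$$E_\xi\big[w\,(e^{i\langle h,\xi\rangle}-1)\big]=4(1-\rho(h))+\rho(h)\langle h,v\rangle\le5\,(|h|\wedge1). \tag{8}$$

Together with (2), this yields

$$E_\xi\big[w\,S(F^*\xi)\big]=\langle b_F,v\rangle+2\operatorname{tr}Q_F+\int\Big(4(1-\rho(h))+\langle\rho(h)h-\theta(h),v\rangle\Big)\lambda_F(dh).$$

We also have

$$|\rho(h)h-\theta(h)|\le1-\rho(h),\qquad |h|^2\wedge1\le3(1-\rho(h)). \tag{9}$$

Indeed, the left side of the first inequality equals $|h|(1-\rho(h))$ for $|h|\le1$ and $1-|h|\rho(h)$ for $|h|>1$. The second holds because $s\mapsto1-e^{-s/2}$ is increasing and concave, vanishes at $0$, and exceeds $1/3$ at $1$.

By (9), the last integrand is at least $|h|^2\wedge1$. This proves (7). Finally, given $F$, choose $v$ with $b_F=|b_F|v$. Then (7) and $\|w\|_2=\sqrt{17}$ give $p(F)\le5q(F)$. ∎

Lemmas 2(a) and 3 prove (3). They also show that

$$q(OF)\le30\,q(F)\qquad\text{for every contraction }O. \tag{10}$$

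## 4. The estimate for step processes

**Proposition 4.** *Inequality (4) holds for every step process $\Psi$.*

*Proof.* It suffices to prove

$$E\big[|I(\Psi)|^2\wedge1\big]\le4R(\Psi)\qquad\text{and}\qquad R(\Psi)\le60\,N(\Psi). \tag{11}$$

Indeed, applying the first inequality to $\Gamma\Psi$ and using (10) and Cauchy–Schwarz gives $N(\Psi)^2\le120\,R(\Psi)$.

We may assume that $\dim H<\infty$. To see this, apply (11) to $\Pi_n\Psi$ with target space $H_n$. We have $I(\Pi_n\Psi)=\Pi_nI(\Psi)\to I(\Psi)$ and $R(\Pi_n\Psi)\to R(\Psi)$. Also $N(\Pi_n\Psi)\le N(\Psi)$, since a multiplier $\Gamma$ on $H_n$ gives the multiplier $\Gamma\Pi_n$ on $H$.

**The identity.** Write $\Psi=\sum_{j<J}F_j1_{(t_j,t_{j+1}]}$ and set

$$\Delta_j=t_{j+1}-t_j,\qquad X_j=I(1_{(0,t_j]}\Psi),\qquad A_j=\int_0^{t_j}q(\Psi_t)\,dt .$$

Both $X_j$ and $A_{j+1}=A_j+\Delta_jq(F_j)$ are $\mathcal F_{t_j}$-measurable. Applying (1) on each event $\{F_j=F\}$ gives

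$$E\big[e^{i\langle X_{j+1},u\rangle}\,\big|\,\mathcal F_{t_j}\big]=e^{i\langle X_j,u\rangle}e^{\Delta_jS(F_j^*u)}.$$

Let $\tau\in\{0,\dots,J\}$ be a stopping time for $(\mathcal F_{t_j})_j$. Since $\{j<\tau\}\in\mathcal F_{t_j}$, telescoping gives, for all $u\in H$,

$$E\big[e^{i\langle X_\tau,u\rangle}-1\big]=E\sum_{j<\tau}e^{i\langle X_j,u\rangle}\big(e^{\Delta_jS(F_j^*u)}-1\big). \tag{12}$$

We will use the bounds $|e^z-1|\le|z|$ and $|e^z-1-z|\le|z|^2$, valid for $\operatorname{Re}z\le0$.

**First inequality: stop before $A$ exceeds $1$.** Let $\tau$ be the first $j<J$ with $A_{j+1}>1$, and let $\tau=J$ if there is none. Then $A_\tau\le A_J\wedge1$ and $P(\tau<J)=P(A_J>1)\le R(\Psi)$. Putting $u=\xi$ in (12) and averaging gives

$$E[1-\rho(X_\tau)]\le E\sum_{j<\tau}\Delta_j\,E_\xi|S(F_j^*\xi)|\le EA_\tau\le R(\Psi).$$

By (9),

$$E\big[|X_J|^2\wedge1\big]\le3E[1-\rho(X_\tau)]+P(\tau<J)\le4R(\Psi).$$

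**Second inequality: stop when $X$ leaves a small ball.** Fix a unit vector $v$ and let $w$ be as in Lemma 3. For each of the finitely many values $F$ of $\Psi$, choose an orthogonal $U_F$ with $U_Fb_F=|b_F|v$. Then $U_\Psi$ is a multiplier, so replacing $\Psi$ by $U_\Psi\Psi$ does not increase $N$. It leaves $R$ unchanged, since $q(F)$ depends only on $F^*F$. By Lemma 2(b), we may therefore assume that $b_F=|b_F|v$ for every value $F$ of $\Psi$.

For $x\in H$,

$$\big\|w\,(e^{i\langle x,\xi\rangle}-1)\big\|_2^2\le E_\xi\big[(16+\langle v,\xi\rangle^2)\langle x,\xi\rangle^2\big]\le19|x|^2 .$$

Thus (7), Cauchy–Schwarz and $p\ge q/3$ show that every value $F$ of $\Psi$ satisfies

$$\operatorname{Re}E_\xi\big[w\,e^{i\langle x,\xi\rangle}S(F^*\xi)\big]\ge p(F)-5|x|\,q(F)\ge\tfrac16\,q(F)\qquad\text{for }|x|\le\tfrac1{30}. \tag{13}$$

Let $\tau$ be the first $j<J$ with $|X_j|>1/30$, and let $\tau=J$ if there is none. Put $u=\xi$ in (12), multiply by $w$, average, and take real parts. By (8), the left side is at most $5E[|X_\tau|\wedge1]$.

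On the right side, replace $e^{\Delta_jS(F_j^*\xi)}-1$ by $\Delta_jS(F_j^*\xi)$. The total error is at most $C\Delta$, where

$$\Delta=\max_j\Delta_j,\qquad C=T\max_F E_\xi\big[|w|\,|S(F^*\xi)|^2\big].$$

The last maximum is over the values of $\Psi$, so $C$ is finite by (5) and does not depend on the partition. Since $|X_j|\le1/30$ for $j<\tau$, inequality (13) applies to every term. We obtain

$$\tfrac16\,EA_\tau\le5E\big[|X_\tau|\wedge1\big]+C\Delta .$$

Markov's inequality gives $P(\tau<J)\le30E[|X_\tau|\wedge1]$. Therefore

$$R(\Psi)\le EA_\tau+P(\tau<J)\le60\,E\big[|X_\tau|\wedge1\big]+6C\Delta . \tag{14}$$

Finally, $X_\tau=I(\Gamma\Psi)$ for the multiplier $\Gamma=\sum_{j<J}1_{\{j<\tau\}}1_{(t_j,t_{j+1}]}\mathrm{Id}$. Hence $R(\Psi)\le60N(\Psi)+6C\Delta$. Refining the partition so that $\Delta\to0$ proves (11). ∎

## 5. Proof of the Theorem

For measurable $\psi:[0,T]\to\mathcal L_2$, put

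$$d(\psi)=\Big(\int_0^T\big(q(\psi_t)+\|\psi_t\|_{\rm HS}^2\wedge1\big)\,dt\Big)^{1/2}.$$

By Lemma 1 and Minkowski's inequality, $d$ is even and subadditive. By (3), $\frac13d^2\le m_L\le10d^2$. So $\mathcal M=\{d<\infty\}$, and $d(\psi-\psi')$ is a metric for the topology of $\mathcal M$. In particular, **(ii) implies (iii)**.

**(iii) implies (i) and (ii).** The functional $D(\Phi)=E[d(\Phi)\wedge1]$ is even and subadditive on predictable processes, and $R\le D$. We first approximate $\Psi$ in $D$ by step processes.

By (iii) and dominated convergence, $D(\Psi-\Psi1_{\{\|\Psi\|_{\rm HS}\le r\}})\to0$ as $r\to\infty$. Next, every bounded predictable process is a limit in $P\otimes dt$-measure of step processes with the same bound. To obtain these, approximate it by a finitely valued predictable process, and then approximate the level sets by finite unions of rectangles $B\times(s,t]$ with $B\in\mathcal F_s$. By Lemma 1 and bounded convergence, the approximations also converge in $D$.

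We can therefore choose step processes $\Psi^n$ with $D(\Psi-\Psi^n)\le2^{-n}$. Then

$$\sum_nd(\Psi-\Psi^n)^2<\infty\quad\text{a.s.}$$

Thus $\Psi$ is an almost sure limit in $\mathcal M$ of the finitely valued random elements $\Psi^n$, which proves (ii). It also follows that $\sum_n(\|\Psi-\Psi^n\|_{\rm HS}^2\wedge1)<\infty$, and hence $\Psi^n\to\Psi$, $P\otimes dt$-a.e. By Proposition 4,

$$N(\Psi^m-\Psi^n)\le11\,(2^{-m}+2^{-n})^{1/2}.$$

This proves (i).

**(i) implies (iii).** Let $(\Psi^n)$ be a defining sequence. Continuity of $q$, Fatou's lemma (first in $t$, then in $\omega$) and Proposition 4 give

$$R(\Psi-\Psi^n)\le\liminf_mR(\Psi^m-\Psi^n)\le60\liminf_mN(\Psi^m-\Psi^n)\xrightarrow[n\to\infty]{}0. \tag{15}$$

Now $q(\Psi)\le2q(\Psi-\Psi^n)+2q(\Psi^n)$, and $q(\Psi^n)$ is bounded for each $n$. Hence

$$P\Big(\int_0^Tq(\Psi_t)\,dt=\infty\Big)\le R(\Psi-\Psi^n)\to0 .$$

This proves (iii) and completes the proof of the equivalences.

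**Inequality (4) in general.** The functional $\sqrt R$ is even and subadditive, by Lemma 1 and Minkowski's inequality. So (15) gives $R(\Psi^n)\to R(\Psi)$ for every defining sequence. With Proposition 4, it also shows that any two defining sequences give the same integral.

For every multiplier $\Gamma$, the sequence $(\Gamma\Psi^n)$ is defining for $\Gamma\Psi$. Thus $N(\Psi)$ is well defined, and

$$|N(\Psi)-N(\Psi^n)|\le N(\Psi-\Psi^n)\le\liminf_mN(\Psi^m-\Psi^n)\to0.$$

Inequality (4) for $\Psi^n$ now passes to the limit. ∎

## 6. Consequences

The same estimates recover three further results of [1].

**Convergence of integrals** [1, Corollary 7.3]. Let $\Psi^n$ be $L$-integrable. By (3) and (4), $N(\Psi^n)\to0$ if and only if $\int_0^T(k+l)(\Psi^n_t)\,dt\to0$ in probability. Hence $\Psi^n\to0$ in $L^0(\Omega;\mathcal M)$ if and only if $N(\Psi^n)\to0$ and $\int_0^T(\|\Psi^n_t\|_{\rm HS}^2\wedge1)\,dt\to0$ in probability.

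**Dominated convergence** [1, Theorem 7.5]. Let $\Psi^n$ and $\Psi$ be predictable, with $\Psi^n\to\Psi$ a.e. Suppose that $(k+l)(\Psi^n)\le Y$ a.e., where $\int_0^TY_t\,dt<\infty$ a.s. By (3) and Lemma 1, we have $q(\Psi^n)\le3Y$, $q(\Psi)\le3Y$ and $q(\Psi^n-\Psi)\le12Y$ a.e. So all these processes are $L$-integrable. Lebesgue's theorem gives $R(\Psi^n-\Psi)\to0$, and (4) gives $N(\Psi^n-\Psi)\to0$.

**Deterministic integrands** [1, Theorem 4.4]. For deterministic $\psi$, integrability is defined in [1] using only deterministic step functions and multipliers. Let $N_0\le N$ be the corresponding supremum.

For a deterministic step function $\psi$, the projections and rotations in Section 4 are deterministic, and $(X_j)$ has independent increments. The Lévy–Ottaviani inequality [8, Proposition 1.1.1] states that, for such partial sums,

$$P\big(\max_j|X_j|>3r\big)\le3\max_jP(|X_j|>r).$$

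Hence $E[|X_\tau|\wedge1]\le3r+3N_0(\psi)/r$ for $0<r\le1$. Optimising in $r$ and using (14) gives $R(\psi)\le360\sqrt{N_0(\psi)}$. The argument of Section 5, with deterministic step functions, then shows that the integrable deterministic functions are exactly the elements of $\mathcal M$.

**Examples.** If $S(g)=-|g|^\alpha$, equivalence of Gaussian moments gives $q(F)\asymp\|F\|_{\rm HS}^\alpha$. Condition (iii) becomes $\int_0^T\|\Psi_t\|_{\rm HS}^\alpha\,dt<\infty$ a.s., which is the criterion of [2].

Neither exponent in (4) can be improved. Take $G=H=\mathbb R$ and $\Psi\equiv\varepsilon\downarrow0$. A pure drift has $N\asymp R\asymp\varepsilon$, while Brownian motion has $N\asymp\varepsilon$ and $R\asymp\varepsilon^2$.

## References

1. G. Bodó and M. Riedle, *Stochastic integration with respect to cylindrical Lévy processes in Hilbert spaces*, J. London Math. Soc. 112 (2025), e70298. Numbering refers to arXiv:2403.10453.
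2. G. Bodó and M. Riedle, *Stochastic integration with respect to canonical α-stable cylindrical Lévy processes*, arXiv:2211.10172 (2022).
3. G. Bodó, S. Cox, A. Jakubowski and M. Riedle, *Stochastic evolution equations driven by arbitrary cylindrical Lévy processes*, arXiv:2605.13727 (2026).
4. C. Berg and G. Forst, *Potential Theory on Locally Compact Abelian Groups*, Springer, 1975.
5. C. Chong and C. Klüppelberg, *Integrability conditions for space-time stochastic integrals: theory and applications*, Bernoulli 21 (2015); arXiv:1303.2468.
6. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
7. A. Jakubowski and M. Riedle, *Stochastic integration with respect to cylindrical Lévy processes*, Ann. Probab. 45 (2017), 4273–4306.
8. S. Kwapień and W. A. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, 1992.
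9. E. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré B 13 (1977), 171–179.
10. K. R. Parthasarathy, *Probability Measures on Metric Spaces*, Academic Press, 1967.
11. B. S. Rajput and J. Rosiński, *Spectral representations of infinitely divisible processes*, Probab. Theory Related Fields 82 (1989), 451–487.
12. M. Riedle, *Stochastic integration with respect to a Lévy basis*, arXiv:2605.16072 (2026).
13. N. N. Vakhania, V. I. Tarieladze and S. A. Chobanyan, *Probability Distributions on Banach Spaces*, Reidel, 1987.
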